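# Sum rules for the three-point sector of QCD in general kinematics

Claude

*Autonomous unpublished manuscript*

## Abstract

The asymmetric and symmetric sum rules of Aguilar, Ferreira and Papavassiliou apply to two kinematic configurations, and only to the part of the three-gluon vertex fixed by its Slavnov-Taylor identity. We derive sum rules for the complete transversely projected vertex in every configuration. The starting point is a soft-gluon identity for an arbitrary Landau-gauge correlator of gluons and quarks, with Schwinger poles allowed. A projection in color and momentum turns it into an ordinary differential equation in the overall momentum scale, whose source comes from the four-point sector. The absence of a pole at the origin then gives one sum rule for each triangle of momenta and each tensor structure. In the symmetric configuration the undetermined transverse term of the earlier sum rule no longer appears, and the weight $t$ is replaced by $t^{-1/2}$. The construction also covers the quark-gluon correlator, and it contains the asymmetric sum rule as its lowest case. Every ghost kernel involved is expressed as a correlator containing a single inversion of the Faddeev-Popov operator. The results are tested analytically at tree level and at one loop.

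## I. Introduction

The Landau-gauge correlation functions of QCD are now known in considerable detail from functional equations and lattice simulations. The transversely projected three-gluon vertex has been measured in general kinematics [1], and a projection of the four-gluon vertex has been measured with one leg at zero momentum [2]. Exact relations among these functions are valuable, because they test such results without any truncation.

Aguilar, Ferreira and Papavassiliou [3] obtained two relations of this kind from the Slavnov-Taylor identity (STI) [4] of the three-gluon vertex. They read its Ball-Chiu solution [5] as a differential equation for the kinetic term $J$ of the gluon propagator, and required that $J$ have no pole at the origin. The soft-gluon form factor $L$ then obeys the asymmetric sum rule

$$
\int_0^{\mu^2}\!dt\,\sigma(t)\,\frac{L(t)}{F(0)}=\mu^2\sigma(\mu^2),\qquad 
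\sigma(x):=\exp\int_0^x\frac{dt}{t}\,\mathcal W(t), \tag{1.1}
$$

written here in the Taylor scheme. The function $F$ is the ghost dressing, and $\mathcal W$ is a derivative of the ghost-gluon kernel.

Their second sum rule concerns the symmetric configuration, and they point out two drawbacks. It contains $L^{\rm sym}-L^{\rm sym}_T$, whereas the lattice measures only $L^{\rm sym}$. It also has an extra factor of $t$, which suppresses the infrared region.

Later work solved the asymmetric equation for $J$ [6], and replaced the splitting of the propagator by a displacement function $\mathbb C$ due to Schwinger poles [7]. That function was then extracted from lattice data, with $\mathcal W$ taken from a truncated Schwinger-Dyson equation [8]. A quark analogue was given in [9]. All these relations connect a propagator to a three-point vertex with one vanishing momentum.

The three-gluon STI cannot remove the first drawback. Adding any totally transverse tensor to the vertex leaves that STI unchanged, but alters the measured vertex. We therefore move one level up, where the complete three-gluon vertex appears in the STI of the four-gluon vertex. The main results are the following.

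*(i)* A soft-gluon identity for every connected correlator of gluons and quarks, Eq. (3.5).

*(ii)* Sum rules in arbitrary kinematics for the three-gluon and quark-gluon correlators, Eq. (4.4), and for the complete three-gluon vertex, Eq. (4.12).

*(iii)* A symmetric sum rule for $L^{\rm sym}$ itself, with a weight that favors the infrared, Eq. (4.17).

*(iv)* Expressions for $\mathcal W$ and for the new kernel in terms of gauge-field correlators, given in Appendix B.

Several ingredients are known. The four-gluon STI is given in [10]. Its soft limit for a *background* gluon, where no ghost kernels occur, is Eq. (3.16) of [11]. Gauge parameters linear in the coordinates were studied by Hata and Kugo [12], and similar identities underlie the consistency relations of cosmology [13]. A leading-order soft theorem for dynamically massive gluons is discussed in [14]. To our knowledge, the projection that closes the identity on the transverse vertex is new, as are the resulting sum rules.

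Section II fixes the notation and the assumptions. The soft-gluon identity is derived in Sec. III and the sum rules in Sec. IV. Section V contains the analytic tests and Sec. VI our conclusions. Two appendices treat renormalization and the lattice form of the kernels.

## II. Theoretical ingredients

We work in Euclidean $SU(N)$ gauge theory in the Landau gauge, with or without quarks. Formulas are written for bare quantities. They keep their form in the Taylor scheme, and other schemes are covered in Appendix A.

### A. Two-point sector

The gluon propagator is $\Delta(q^2)P_{\mu\nu}(q)$, with $P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. We set

$$
(X\times Y)^b=f^{bcd}X^cY^d,\qquad D_\mu\omega=\partial_\mu\omega+gA_\mu\times\omega,\qquad M=-\partial\cdot D .
$$

The ghost propagator is $\langle M^{-1}\rangle=F(k^2)/k^2$.

A field $\Phi$ transforms as $\delta_\omega\Phi=ig\,\omega^aT^a\Phi$, where $T^a$ generates its representation. For the gluon, $(T^a)_{bc}=-if^{abc}$ and $\partial_\mu\omega$ is added. Fourier transforms are $\Phi(q)=\int d^4x\,e^{-iqx}\Phi(x)$, and momentum-conserving delta functions are omitted.

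### B. Three- and four-point sectors

The one-particle irreducible (1PI) vertices are the derivatives of the effective action $\Gamma[A]$. With incoming momenta, we write them as

$$
-igf^{bcd}\,\Gamma_{\alpha\mu\nu}(q,r,p),\qquad -g^2\,\mathbb G^{abcd}_{\rho\alpha\mu\nu}(k,q,r,p). \tag{2.1}
$$

The transversely projected three-gluon vertex is denoted by $\overline\Gamma$. For a soft leg, the pole-free part of $\Gamma_{\rho\mu\nu}(0,q,-q)$, projected on $\mu$ and $\nu$, equals $2q_\rho L(q^2)P_{\mu\nu}(q)$. We also write $(q_1,q_2,q_3)=(q,r,p)$ and $x_i=q_i^2$.

Let $T_i^a$ act on leg $i$. The color tensors $c_i:=iT_i^af^{bcd}$ are

$$
c_1=f^{abe}f^{ecd},\qquad c_2=f^{ace}f^{bed},\qquad c_3=f^{ade}f^{bce}, \tag{2.2}
$$

and they satisfy $c_1+c_2+c_3=0$. At tree level,

$$
\begin{aligned}
\Gamma^{(0)}_{\alpha\mu\nu}&=q_\nu\delta_{\alpha\mu}-q_\mu\delta_{\alpha\nu}+\text{cyclic},\\
\mathbb G^{(0)}_{\rho\alpha\mu\nu}&=c_1(\delta_{\rho\nu}\delta_{\alpha\mu}-\delta_{\rho\mu}\delta_{\alpha\nu})+\text{cyclic}.
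\end{aligned}\tag{2.3}
$$

### C. Ghost kernels

Take a constant color vector $\theta$, and define

$$
\omega_0=\theta\,e^{ikx},\qquad \eta^\rho=M^{-1}\big(gA_\rho\times\omega_0\big). \tag{2.4}
$$

Since $\partial\cdot A=0$, we have $M\omega_0=k^2\omega_0-ik_\rho\,gA_\rho\times\omega_0$. Therefore

$$
\omega:=M^{-1}k^2\omega_0=\omega_0+ik_\rho\eta^\rho . \tag{2.5}
$$

This is the familiar factorization of the ghost momentum in the Landau gauge [4]. It implies that the generating functional of the 1PI ghost kernels, acting on $\omega_0$, is

$$
\mathcal H_\mu[A]=F^{-1}(k^2)\,\partial_\mu\omega_0+gA_\mu\times\omega_0+ik_\rho\,\Xi^\rho_\mu[A]. \tag{2.6}
$$

Here $\Xi^\rho_\mu$ is the sum of the 1PI diagrams of $\langle D_\mu\eta^\rho\rangle$ that have at least one external gluon.

With $\theta^a$ factored out, we denote the first two derivatives of $\Xi^\rho$ with respect to $A$ by

$$
g\,T^aK^\rho_{\sigma\alpha}(q),\qquad g^2K^{abcd}_{\rho\alpha\mu\nu}(q,r,p).
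$$

In the first, the gluon has index $\alpha$ and incoming momentum $q$. In the second, $(b,\alpha,q)$ labels the composite operator. The ghost-gluon kernel of [3] is $H_{\sigma\alpha}=\delta_{\sigma\alpha}+k_\rho K^\rho_{\sigma\alpha}$.

At $k=0$, rotational invariance gives

$$
K^\rho_{\sigma\alpha'}(q)P_{\alpha'\alpha}(q)=\frac{\mathcal W(q^2)}{q^2}\,q_\rho P_{\sigma\alpha}(q)+b(q^2)\,q_\sigma P_{\rho\alpha}(q). \tag{2.7}
$$

This defines $\mathcal W$. The function $b$ will drop out.

### D. Assumptions

We extend to higher correlators the assumptions made for the propagator in [3,7,8].

*(a)* The STIs hold. Global color, Euclidean and charge-conjugation symmetries are unbroken, and $F(0)$ and $\Delta(0)$ are finite and nonzero.

*(b)* Correlators are continuously differentiable at nonexceptional momenta. When one further momentum $k$ tends to zero, a function with an amputated ghost leg of momentum $k$, and with $k_\rho$ factored out, is continuous. A function with an amputated gluon leg of momentum $k$ is continuous up to a longitudinal simple pole with a differentiable residue.

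*(c)* The ratio $\mathcal W(x)/x$ is integrable at the origin, and $\overline\Gamma(\lambda q,\lambda r,\lambda p)\to0$ as $\lambda\to0$.

Condition *(c)* allows the known logarithmic growth of the dimensionless form factors. It is needed only for integrals that start at the origin.

## III. The soft-gluon configuration

Let $O=\Phi_1(q_1)\cdots\Phi_n(q_n)$, with $n\ge2$, be a product of gluon and quark fields, and let $G=\langle O\rangle_c$. Attach one more gluon, with color $a$, index $\rho$ and incoming momentum $k$. We denote by $S^a_\rho(k)$ the sum of the connected diagrams with this leg amputated but not projected, so that

$$
\langle A^a_\rho(-k)\,O\rangle_c=\Delta(k^2)P_{\rho\sigma}(k)\,S^a_\sigma(k). \tag{3.1}
$$

From now on, the index of each hard gluon is contracted with its own transverse projector.

We first compute $k\cdot S$. The transformation with the parameter $\omega$ of Eq. (2.5) maps the gauge condition $\partial\cdot A=0$ into $\partial\cdot A=\partial^2\omega_0$. It preserves the Faddeev-Popov measure, which is Slavnov's form of the STI [4]. Hence $\langle\delta_\omega O\rangle_c$ is the first-order change of $G$ under this change of the gauge condition.

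The effective action does not depend on the right-hand side of the gauge condition. That side only fixes the longitudinal part of the mean field, which becomes $ik_\rho\omega_0$. The response of $G$ to a mean field $\epsilon_\rho\omega_0$ is $\epsilon_\rho\theta^aS^a_\rho$. We conclude that

$$
ik_\rho\theta^aS^a_\rho(k)=\langle\delta_\omega O\rangle_c . \tag{3.2}
$$

Since $\omega=M^{-1}k^2\omega_0$, the right-hand side equals $F(k^2)$ times a function with an amputated ghost leg. In that function the ghost line either enters the composite operator directly, or first meets a gluon. The two cases are the two terms of Eq. (2.5).

The first gives $ig\theta^a\sum_iT_i^aG(\dots,q_i-k,\dots)$. The second gives $ik_\rho\theta^aY^a_\rho(k)$, where

$$
\theta^aY^a_\rho(k):=\sum_i\big\langle\Phi_1\cdots\big(ig\,\eta^{\rho,e}\,T^e\Phi_i\big)(q_i)\cdots\Phi_n\big\rangle'_c .
$$

The prime excludes diagrams that separate when a single ghost line of momentum $k$ is cut. The term $\partial_\mu\eta^\rho$ in the variation of a gluon has been removed by its projector. Thus

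$$
k_\rho S^a_\rho(k)=F(k^2)\Big[g\sum_iT_i^a\,G(\dots,q_i-k,\dots)+k_\rho Y^a_\rho(k)\Big]. \tag{3.3}
$$

We now let $k\to0$. By assumption *(b)*,

$$
S^a_\rho(k)=R^a_\rho(k)+\frac{k_\rho}{k^2}B^a(k),\qquad 
\mathbb C^a_\rho:=-\frac{\partial B^a}{\partial k_\rho}\bigg|_{k=0}, \tag{3.4}
$$

with $R$ continuous. By Eq. (3.1), $R^a_\rho:=R^a_\rho(0)$ is the quantity measured on the lattice.

Regard $G$ as a function of $q_1,\dots,q_{n-1}$. Let $\nabla_i^\rho$ denote $\partial/\partial q_{i\rho}$ followed by the transverse projections, and set $\nabla_n=0$.

At order $k^0$, the right-hand side of Eq. (3.3) is proportional to $\sum_iT_i^aG$, which vanishes by color conservation. Hence $B^a(0)=0$. For the same reason, the dependence of the projectors on $k$ does not contribute at first order. Equating the coefficients of $k_\rho$, we obtain

$$
\boxed{\;R^a_\rho-\mathbb C^a_\rho=F(0)\Big[-g\sum_iT_i^a\,\nabla_i^\rho G+Y^a_\rho\Big],\;} \tag{3.5}
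$$

with $Y^a_\rho:=Y^a_\rho(0)$. The term $\mathbb C^a_\rho$ is the displacement associated with $G$. It vanishes when there are no Schwinger poles.

For two gluons, each term is proportional to $2g\,T^aq_\rho P_{\mu\nu}(q)$. With $x=q^2$, the coefficients are as follows.

- The term $R$ gives $\Delta^2L$, and we write that of $\mathbb C^a_\rho$ as $\Delta^2\,\mathbb C(x)$.
- The derivative term gives $-\Delta'$.
- The term $Y$ gives $\mathcal W\Delta/x$, by Eq. (2.7), with half coming from each leg.

In the last item only the 1PI kernel contributes. A diagram that separates at a ghost line has a piece without external gluons. That piece is either excluded by the prime or longitudinal in $q$. Therefore

$$
L(x)-\mathbb C(x)=F(0)\Big[\frac{d\Delta^{-1}(x)}{dx}+\frac{\mathcal W(x)}{x}\,\Delta^{-1}(x)\Big], \tag{3.6}
$$

which is the identity of [7], in the form of Eq. (5) of [8].

## IV. Derivation of the sum rules

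### A. General sum rule

In Eq. (3.5) the derivative with respect to each momentum is multiplied by the color charge of that leg. For a three-point function these charges can be separated.

Write $G=\tau\,\mathcal G$, where the color tensor $\tau$ is proportional to $f^{bcd}$ or to $t^b$. If $C_i$ is the Casimir eigenvalue of leg $i$, color conservation gives

$$
T_i^aT_j^a\,\tau=\gamma_{ij}\tau,\qquad \gamma_{ii}=C_i,\qquad 2\gamma_{12}=C_3-C_1-C_2,
$$

and similarly for the other pairs. The rows and columns of $\gamma$ sum to zero.

The minor $C_1C_2-\gamma_{12}^2$ equals $3N^2/4$ for three gluons, and $(N^2-2)/4$ for a quark, an antiquark and a gluon. So $\gamma$ has rank two. Since $\sum_iq_i=0$, there are vectors $v_j$ such that

$$
\sum_j\gamma_{ij}\,v_j=q_i,\qquad i=1,2,3. \tag{4.1}
$$

In an Abelian theory the minor vanishes, and this step fails.

Using the Hermitian color product $(\,\cdot\,,\cdot\,)$, we define

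$$
\Pi[X]:=-\frac1g\sum_jv_j^\rho\,\frac{(\tau,\,T_j^aX^a_\rho)}{(\tau,\tau)} .
$$

By Eq. (4.1), for any color-independent $Z_\rho$,

$$
\Pi\big[-g\,T_i^a\tau\,Z_\rho\big]=q_i\cdot Z . \tag{4.2}
$$

The derivative term of Eq. (3.5) therefore becomes $\sum_iq_i\cdot\nabla_i\mathcal G$. Transverse projectors are invariant under $q_i\to\lambda q_i$, so along this ray

$$
\lambda\frac{d\mathcal G}{d\lambda}=\Pi\Big[\frac{R-\mathbb C}{F(0)}-Y\Big]. \tag{4.3}
$$

Integration gives the *general sum rule*

$$
\boxed{\;\int_{\lambda_0}^{1}\frac{d\lambda}{\lambda}\;\Pi\Big[\frac{R-\mathbb C}{F(0)}-Y\Big]_{\lambda q_i}=\mathcal G(q_i)-\mathcal G(\lambda_0q_i).\;} \tag{4.4}
$$

It holds for all nonzero $q_i$, and for each Lorentz or Dirac structure separately. It has three immediate extensions.

*(i) No reference scale.* For three gluons, $\mathcal G$ vanishes as $\lambda\to0$ by assumption *(c)*, and as $\lambda\to\infty$ by asymptotic freedom. The integral in Eq. (4.4), taken from $0$ to $\infty$, is then zero.

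*(ii) Arbitrary paths.* Replace $q_i$ in Eq. (4.1) by the tangent $\dot q_i$ to any path of nonzero momenta. Contract each gluon index with a vector $e_i$ that obeys $e_i\cdot q_i=0$ and $\dot e_i\propto q_i$. The terms with $\dot e_i$ vanish by transversality, so the same projection gives the derivative of the contracted $\mathcal G$ along the path. Any two configurations are thus related by a sum rule.

*(iii) More gluons.* For $N>n$, the products of traces of $n+1$ generators are linearly independent. Let $\mathcal G$ be the coefficient of ${\rm tr}(t^{b_1}\cdots t^{b_n})$ in $G$. Let $X_j$ be the coefficient in $X$ of the same trace with $t^a$ inserted after $t^{b_j}$.

Since $(T^a)_{bc}t^c=[t^b,t^a]$, the tensor $X=\sum_iT_i^a\nabla_iG$ has $X_j=(\nabla_j-\nabla_{j+1})\mathcal G$. With $y_j=q_1+\dots+q_j$,

$$
\sum_{j<n}y_j\cdot(\nabla_j-\nabla_{j+1})=\sum_jq_j\cdot\nabla_j .
$$

Hence Eq. (4.4) holds at nonexceptional momenta, with $\Pi[X]=-g^{-1}\sum_{j<n}y_j\cdot X_j$.

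### B. Sum rule for the three-gluon vertex

For three gluons we take $\tau=-igf^{bcd}$ and $v_j=2q_j/(3N)$. Then $\mathcal G=\Delta_1\Delta_2\Delta_3\overline\Gamma$, where a subscript $i$ on a scalar function denotes the argument $x_i$. The projection becomes

$$
\Pi[g^2X]=\frac{2}{3N^2(N^2-1)}\,\big(q_\rho c_1+r_\rho c_2+p_\rho c_3\big)^{abcd}\,X^{abcd}_\rho . \tag{4.5}
$$

We define two totally transverse tensors of rank three,

$$
\mathcal N:=\Pi\big[g^2\,\mathbb G(0,q,r,p)\big],\qquad \mathcal K_1:=\Pi\big[g^2K(q,r,p)\big]. \tag{4.6}
$$

In $\mathcal N$ only the pole-free part of $\mathbb G$ is kept. The tensors $\mathcal K_2$ and $\mathcal K_3$ are the cyclic permutations of $\mathcal K_1$. If $\mathbb G$ contains the pole $k_\rho\mathbb B/k^2$, we set $\mathbb C_3:=-\Pi[g^2\,\partial\mathbb B/\partial k_\rho]$ at $k=0$.

We now amputate the terms of Eq. (4.3). The soft gluon attaches either to the 1PI four-gluon vertex or to one of the external legs:

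$$
R^a_\rho=g^2\Delta_1\Delta_2\Delta_3\,\mathbb G^a_\rho+2g\sum_iq_{i\rho}\,\Delta_iL_i\,T_i^aG .
$$

The pole terms decompose in the same way, because the residues vanish at $k=0$. By Eq. (4.2),

$$
\Pi[R-\mathbb C]=\Delta_1\Delta_2\Delta_3\Big[\mathcal N-\mathbb C_3-2\sum_ix_i\Delta_i\,\big(L_i-\mathbb C(x_i)\big)\,\overline\Gamma\Big]. \tag{4.7}
$$

The term of $Y$ with the composite operator on leg $i$ contains three classes of diagrams.

1. The 1PI diagrams contribute $\Delta_1\Delta_2\Delta_3\,\Delta_i^{-1}\mathcal K_i$ after projection.
2. The diagrams that separate at a gluon line of momentum $q_i$, with the whole ghost line on one side, sum to $g\,T_i^aG\,q_{i\rho}\mathcal W_i/x_i$. Their projection is $-\mathcal W_i\,\mathcal G$.
3. The remaining diagrams separate at a hard ghost line, with one external gluon on each side. Let $j$ be the gluon on the side of the soft insertion. That piece depends only on $q_j$, so the diagram is proportional to $T_j^a\tau\,P_{\rho\nu_j}(q_j)$. By Eq. (4.2), its projection vanishes.

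Consequently,

$$
\Pi[Y]=\Delta_1\Delta_2\Delta_3\sum_i\big(\Delta_i^{-1}\mathcal K_i-\mathcal W_i\,\overline\Gamma\big). \tag{4.8}
$$

The left-hand side of Eq. (4.3) is

$$
\Delta_1\Delta_2\Delta_3\Big[\lambda\frac{d\overline\Gamma}{d\lambda}+2\sum_i\frac{x_i\Delta_i'}{\Delta_i}\,\overline\Gamma\Big].
$$

Equation (3.6) gives $2x_i\Delta_i\big(L_i-\mathbb C(x_i)\big)=2F(0)\big(\mathcal W_i-x_i\Delta_i'/\Delta_i\big)$. The derivatives of the propagators then cancel, and we are left with

$$
\lambda\frac{d\overline\Gamma}{d\lambda}+\Big[\sum_i\mathcal W(\lambda^2x_i)\Big]\overline\Gamma=f, \tag{4.9}
$$

where

$$
f:=\frac{\mathcal N-\mathbb C_3}{F(0)}-\sum_i\Delta^{-1}(\lambda^2x_i)\,\mathcal K_i . \tag{4.10}
$$

All tensors are evaluated at $(\lambda q,\lambda r,\lambda p)$. The equation does not mix the form factors of $\overline\Gamma$, and it contains no longitudinal component of the vertex.

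Its integrating factor is built from the same $\sigma$ as in Eq. (1.1):

$$
\Lambda(\lambda)=\big[\sigma(\lambda^2q^2)\,\sigma(\lambda^2r^2)\,\sigma(\lambda^2p^2)\big]^{1/2},\qquad \Lambda(0)=1 .
$$

The solution is

$$
\overline\Gamma(\lambda)=\frac1{\Lambda(\lambda)}\Big[\Lambda(1)\,\overline\Gamma(1)-\int_\lambda^1\frac{d\lambda'}{\lambda'}\,\Lambda(\lambda')f(\lambda')\Big]. \tag{4.11}
$$

If the bracket did not vanish at $\lambda=0$, the dimensionless form factors would grow at least as $1/\lambda$. Assumption *(c)* excludes this, and therefore

$$
\boxed{\;\int_0^1\frac{d\lambda}{\lambda}\,\Lambda(\lambda)\,f_{\alpha\mu\nu}(\lambda q,\lambda r,\lambda p)=\big[\sigma(q^2)\sigma(r^2)\sigma(p^2)\big]^{1/2}\;\overline\Gamma_{\alpha\mu\nu}(q,r,p).\;} \tag{4.12}
$$

This is our main result. For each triangle of momenta it gives four scalar sum rules, one per transverse tensor structure. Subtracting the projected Ball-Chiu part from $\overline\Gamma$ expresses the four transverse form factors, which [3,5] leave free, as one-dimensional integrals.

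### C. Alternative derivation

Equation (4.9) can also be obtained without connected functions. The 1PI form of the STI is $\int\mathcal H_\mu\cdot\delta\Gamma/\delta A_\mu=0$. Differentiating it three times, and using Eqs. (2.1) and (2.6), we find

$$
\begin{aligned}
k_\rho\,\mathbb G^{abcd}_{\rho\alpha\mu\nu}(k,q,r,p)=F(k^2)\Big\{&c_1\,\Gamma_{\sigma\mu\nu}(q+k,r,p)\big[\delta_{\sigma\alpha}+k_\rho K^\rho_{\sigma\alpha}(q)\big]\\
&+\Delta^{-1}(q^2)P_{\alpha\sigma}(q)\,k_\rho K^{abcd}_{\rho\sigma\mu\nu}+\text{cyclic}\Big\}.
\end{aligned}\tag{4.13}
$$

The order $k^0$ cancels because $c_1+c_2+c_3=0$. At order $k$, apply the three transverse projectors and Eq. (4.5), which maps $c_iZ_\rho$ to $q_i\cdot Z$.

The shifted arguments produce $\lambda\,d\overline\Gamma/d\lambda$. By Eq. (2.7), $q_\rho K^\rho P=\mathcal WP$, so the three-point kernels produce $\sum_i\mathcal W_i\overline\Gamma$. The second line produces $\sum_i\Delta_i^{-1}\mathcal K_i$. The result is again Eq. (4.9).

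This form also clarifies the role of the displacement. There are three cases.

*(i) No poles.* Then $\mathbb C_3=0$. This includes the loop expansion of the Curci-Ferrari model [15]. The mass term of that model is stationary under gauge transformations when $\partial\cdot A=0$, so Sec. III applies unchanged.

*(ii) The framework of [3].* There one writes $\Delta^{-1}=xJ+m^2$, and assumes that the pole-free vertex satisfies its STI with $\Delta^{-1}$ replaced by $xJ$. Equation (3.6) becomes $(\sigma xJ)'=\sigma L/F(0)$. Its integral, with $J(\mu^2)=1$, is the asymmetric sum rule (1.1).

If the same hypothesis is made for Eq. (4.13), then

$$
f=\frac{\mathcal N}{F(0)}-\sum_ix_iJ(x_i)\,\mathcal K_i,\qquad xJ(x)=\frac1{\sigma(x)}\int_0^x\!dt\,\frac{\sigma(t)L(t)}{F(0)}, \tag{4.14}
$$

and Eq. (4.12) contains no pole residue.

*(iii) General Schwinger poles.* The tensor $\mathbb C_3$ is a derivative of the coupling of the massless excitation to three gluons, which enters the mass equation at two loops [16]. Equation (4.9) determines it from transverse correlators, just as Eq. (3.6) determines $\mathbb C$. Any dynamical solution for it must obey Eq. (4.12).

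### D. Symmetric sum rule

Set $q^2=r^2=p^2=t$, and let $w^{\alpha\mu\nu}$ be the tensor used on the lattice to define $L^{\rm sym}$ [17]. It is cyclically symmetric and homogeneous of degree one in the momenta. For any tensor $X$ write $X^{\rm sym}(t)=w\cdot X/w\cdot w$, so that $\overline\Gamma^{\rm sym}=L^{\rm sym}$.

Along a ray, $w(1)\cdot\overline\Gamma(\lambda)$ is proportional to $\lambda L^{\rm sym}(\lambda^2t)$. The three $\mathcal K_i$ have the same projection, $\mathcal K^{\rm sym}$. Equation (4.9) thus becomes

$$
2t\,\frac{dL^{\rm sym}}{dt}+\big[1+3\mathcal W(t)\big]L^{\rm sym}=f^{\rm sym}(t), \tag{4.15}
$$

with

$$
f^{\rm sym}=\frac{\mathcal N^{\rm sym}-\mathbb C_3^{\rm sym}}{F(0)}-3\Delta^{-1}\mathcal K^{\rm sym}. \tag{4.16}
$$

Multiplying by $t^{-1/2}\sigma^{3/2}$ turns the left-hand side into the derivative of $2t^{1/2}\sigma^{3/2}L^{\rm sym}$. Hence

$$
\boxed{\;\int_0^{\mu^2}\frac{dt}{\sqrt t}\;\sigma^{3/2}(t)\,f^{\rm sym}(t)=2\mu\,\sigma^{3/2}(\mu^2)\,L^{\rm sym}(\mu^2).\;} \tag{4.17}
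$$

Both drawbacks noted in [3] are absent. The form factor is the one measured on the lattice, with no separation into longitudinal and transverse parts. The weight also favors low momenta. At tree level, momenta below $\mu/4$ supply $1/4$ of the integral in Eq. (4.17). They supply $1/16$ of the asymmetric sum rule, and $1/256$ of the symmetric sum rule of [3].

## V. Analytic tests

### A. Tree level

Here $F=\sigma=1$ and $\mathcal K_i=\mathbb C_3=0$. Applying Eq. (4.5) to Eq. (2.3) gives $\mathcal N=\overline\Gamma^{(0)}$. This is linear in $\lambda$, so Eq. (4.12) holds.

Next, add to the action a multiple of $f^{abc}F^a_{\mu\nu}F^b_{\nu\rho}F^c_{\rho\mu}$, where $F_{\mu\nu}$ is the field strength. Its cubic vertex $\delta\Gamma$ is totally transverse, and so it is invisible to the three-gluon STI.

A constant gluon enters this operator, at first order, only through $\partial\to D$ in the three linearized field strengths. Thus $\delta\mathbb G_\rho=\sum_ic_i\,\partial\,\delta\Gamma/\partial q_{i\rho}$. Since $\delta\Gamma$ is cubic in the momenta, $\delta\mathcal N=3\,\delta\Gamma$. The integral in Eq. (4.12) is $\delta\Gamma\int_0^13\lambda^2d\lambda=\delta\Gamma$, so the transverse part is recovered exactly.

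### B. The infrared logarithm at one loop

Regulate the gluon propagator with a small mass $m$. Then $F(0)=1+\ell+\dots$, where

$$
\ell=\frac34\,g^2N\!\int_{l<Q}\frac{d^4l}{(2\pi)^4}\,\frac{\Delta(l^2)}{l^2}\simeq\frac{3N\alpha_s}{16\pi}\ln\frac{Q^2}{m^2},
$$

and $Q$ is the hard scale. The off-shell function $R$ has no such logarithm, so $Y$ must cancel it.

The logarithm in $Y$ comes from the region in which the gluon and the ghost adjacent to the insertion carry the same small momentum $l$. There $\eta^\rho\simeq gA_\rho(l)\times\theta/l^2$ varies slowly, and it rotates the hard legs as a whole. By color conservation this equals minus a rotation of the soft gluon, which gives the factor $-N$. Averaging $P_{\rho\sigma}(l)$ over directions, we find

$$
Y^a_\rho\simeq-g^2N\!\int_{l<Q}\frac{d^4l}{(2\pi)^4}\,\frac{\Delta(l^2)}{l^2}\,P_{\rho\sigma}(l)\,R^{(0)a}_\sigma=-\ell\,R^{(0)a}_\rho . \tag{5.1}
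$$

The logarithm therefore cancels in Eq. (3.5) for every $n$.

For $n=2$, Eq. (5.1) says that $\mathcal W\simeq-\ell$. For $n=3$, the tree-level $\mathcal G$ is homogeneous of degree $-5$, so $\Pi[Y]\simeq5\ell\,\mathcal G$. Equation (4.8) then gives $\sum_i\Delta_i^{-1}\mathcal K_i\simeq2\ell\,\overline\Gamma^{(0)}$. The new kernel is thus as important as $\mathcal W$, and it cannot be dropped in applications.

### C. A complete one-loop test

Replace the Yang-Mills action by $\tfrac12m^2\!\int A^2$, which models a massive gluon at low momenta. The propagator is then $P_{\mu\nu}/m^2$. In dimensional regularization $F(0)=1$ at one loop, and

$$
\Gamma=\tfrac12m^2\!\int A^2-{\rm Tr}\ln M,\qquad M=\pi^2-g\,\pi\cdot A .
$$

Here $\pi_\mu=-i\partial_\mu$, and $A$ and $\theta$ are adjoint matrices inside the traces.

The term of order $k$ in the 1PI identity of Sec. IV C reads

$$
\int\Big(\delta_{\mu\rho}\,\theta+g\,x_\rho A_\mu\times\theta+\Xi^\rho_\mu\Big)\cdot\frac{\delta\Gamma}{\delta A_\mu}=0 . \tag{5.2}
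$$

Its third derivative, projected with $\Pi$, is Eq. (4.9). We evaluate the three terms independently, for transverse $A$.

The constant shift gives

$$
I_1=g\,{\rm Tr}\big[M^{-1}\pi_\rho\theta\big].
$$

The rotation $\delta A_\mu=ig\,x_\rho[\theta,A_\mu]$ leaves the mass term invariant. It changes $M$ by $ig[x_\rho\theta,M]+2g\pi_\rho\theta-g^2\theta A_\rho$. The commutator yields a total derivative in the loop momentum, so

$$
I_2=-2g\,{\rm Tr}\big[M^{-1}\pi_\rho\theta\big]+g^2\,{\rm Tr}\big[M^{-1}\theta A_\rho\big].
$$

The kernel term is $m^2\!\int A_\mu\cdot\Xi^\rho_\mu$. Contracting the two quantum gluons in $gA_\mu\times\eta^\rho$ gives

$$
I_3=-g^2\,{\rm Tr}\big[A_\mu M^{-1}\theta\,P_{\rho\mu}(\pi)\big]=-g^2\,{\rm Tr}\big[M^{-1}\theta A_\rho\big]+g\,{\rm Tr}\big[M^{-1}\pi_\rho\theta\big].
$$

In the last step we used $g\,\pi\cdot A=\pi^2-M$ and ${\rm tr}\,\theta=0$.

The sum $I_1+I_2+I_3$ vanishes. This verifies the identity at one loop in this model, for all kinematics and any number of legs, including the terms that are nonanalytic in the momenta.

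## VI. Discussion and Conclusions

The sum rules of [3] have been extended from two kinematic configurations to all of them, and from the Ball-Chiu part of the three-gluon vertex to the complete transversely projected vertex. The extension rests on a non-Abelian property. The color charges of three legs span a plane, so a single soft gluon probes both independent momenta. The asymmetric sum rule is the two-point case of the same construction, and its function $\sigma$ also supplies the integrating factor of the three-point case.

The price is input from the four-point sector. The correlator needed for $\mathcal N$ has been simulated in the required kinematics [2], although with a different projection. The kernels $\mathcal W$ and $\mathcal K_i$ require the measurement described in Appendix B. That measurement would also remove the last truncated ingredient from the determination of $\mathbb C$ in [8].

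The derivation involves no truncation, but it rests on assumptions *(a)*–*(c)*. In particular, we take the STIs to survive the selection of Gribov copies. The symmetry does not fix the displacements, so with general Schwinger poles the sum rules constrain or measure them. They become free of displacements in cases *(i)* and *(ii)* of Sec. IV C. We have not evaluated them numerically, and the precision attainable with present lattice data remains to be determined.

## Appendix A: Renormalization schemes

Define $\Delta_R=Z_A^{-1}\Delta$, $F_R=Z_c^{-1}F$ and $g_R=Z_g^{-1}g$, and let $Z_1=Z_gZ_A^{1/2}Z_c$. The constant $Z_1$ is finite in the Landau gauge, and it equals one in the Taylor scheme.

The three- and four-gluon vertices are multiplied by

$$
Z_3=\frac{Z_1Z_A}{Z_c},\qquad Z_4=\frac{Z_3Z_1}{Z_c}.
$$

The functional in Eq. (2.6) renormalizes as $\mathcal H_R[A_R]=Z_c\mathcal H[A]$. It follows that $\mathcal W_R=Z_1\mathcal W$ and $\mathcal K_{iR}=Z_1^2Z_c^{-1}\mathcal K_i$. Equation (4.9) then becomes

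$$
\mathcal N_R-\mathbb C_{3R}=F_R(0)\Big[Z_1\,\lambda\frac{d\overline\Gamma_R}{d\lambda}+\sum_i\mathcal W_{iR}\,\overline\Gamma_R+\sum_i\Delta_{iR}^{-1}\,\mathcal K_{iR}\Big]. \tag{A1}
$$

All cutoff-dependent constants have cancelled. To use the vertex sum rules in another scheme, one replaces

$$
F(0)\to Z_1F(0),\qquad \mathcal W\to\mathcal W/Z_1,\qquad \mathcal K_i\to\mathcal K_i/Z_1 .
$$

In the symmetric momentum-subtraction scheme, one also sets $L^{\rm sym}(\mu^2)=1$ in Eq. (4.17).

## Appendix B: The kernels as gauge-field correlators

The definition of $Y$ excludes a class of diagrams, and this restriction can be imposed kinematically. Every excluded diagram contains a two-point subdiagram that carries the index $\rho$ and depends only on $k$. It is therefore proportional to $k_\rho$.

The projection $\Pi$ contracts $\rho$ only with vectors in the plane of the hard momenta. If $k\to0$ perpendicularly to this plane, the excluded diagrams drop out. The Schwinger pole in $S$ drops out for the same reason. Both $\Pi[Y]$ and $\Pi[R]$ are then limits of ordinary gauge-field averages.

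Let $\eta^{a\rho}$ be the field in Eq. (2.4), with $\theta$ the unit vector in the color direction $a$. The two-gluon case of Sec. III gives

$$
\mathcal W(q^2)=\frac{i\,f^{abc}\,q_\rho}{3N(N^2-1)\,\Delta(q^2)}\;\lim_{\substack{k\to0\\ k\cdot q=0}}\Big\langle\big(A_\mu\times\eta^{a\rho}\big)^b(q)\;A^c_\mu(k-q)\Big\rangle . \tag{B1}
$$

Equation (4.8) gives the remaining combination,

$$
\sum_i\Delta_i^{-1}\mathcal K_i=\frac{\Pi[Y]}{\Delta_1\Delta_2\Delta_3}+\sum_i\mathcal W_i\,\overline\Gamma . \tag{B2}
$$

The only additional operation is to solve $M\eta^{a\rho}=gA_\rho\times\omega_0$, on the complement of the constant modes. For given $a$, $\rho$ and $k$, one solution serves for all hard momenta and for every $n$. The same type of linear system is solved in lattice determinations of the Kugo-Ojima function [18]. We have not analyzed the discretization and finite-volume effects in Eqs. (B1) and (B2).
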